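\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{admissible}{Admissibility condition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\supp}{supp}

\title[A short proof for passive boundary observations]
{Determining a wave equation from one passive boundary observation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Jiang, Liu, Lo and Tao showed that one passive boundary observation of a
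wave determines both the initial state and the medium, for separated or
piecewise photoacoustic configurations and for a four-parameter layered model
in a box. We give short proofs of both of their main theorems. All the
photoacoustic cases follow from two energy estimates, one of them with an
exponential weight. In the four-parameter model, two faces of the box give the
propagation speed, and a comparison at one edge gives the impedance. We use no
complex geometric optics correctors, $W^{2,p}$ estimates, free-boundary
regularity or corner singularity expansions. The proof also shows that the four
parameters are determined by an observation of arbitrarily short duration.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The passive problem and summary of results}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, and let $u$ solve
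\begin{equation}\label{eq:wave}
\begin{cases}
c^{-2}\partial_t^2u-\nabla\cdot(\sigma\nabla u)=0&\text{in }\R^3\times\R_+,\\
u|_{t=0}=f,\quad\partial_tu|_{t=0}=h&\text{in }\R^3.
\end{cases}
\end{equation}
We call $(f,h,c,\sigma)$ a \emph{configuration} if $f,h\in L^2(\R^3)$, the
coefficients $c,\sigma$ are measurable and lie between two positive constants,
and $(f,h,c,\sigma)=(0,0,1,1)$ outside $\overline\Omega$. Its
\emph{observation} is the trace $u|_{\partial\Omega\times\R_+}$, in the weak
sense recalled in Subsection~\ref{sub:forward}. The question is whether the
observation determines the configuration. The case $h=0$, $\sigma=1$ models
thermoacoustic and photoacoustic tomography (TAT/PAT). A tilde always marks a
quantity belonging to a second configuration, and $x=(x',x_3)$.

We reprove the two main theorems of Chen, Jiang, Liu, Lo and Tao
\cite[Theorems~1.1 and~1.2]{CJLLT}. They are summarized here, and their exact
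hypotheses are given in Section~\ref{sec:main}.

\begin{theorem}\label{thm:A}
Suppose that two TAT/PAT configurations have the same observation and belong to
the same one of these classes:
\begin{enumerate}
\item[(i)] $f$ and $f/c^2$ are each an unknown function of $x'$ times a
prescribed function of $x_3$;
\item[(ii)] $f$ and $c-1$ are supported on unknown cylinders
$\omega_i\times I_i$, and depend only on $x'$ in each of them;
\item[(iii)] $f$ and $c-1$ are supported on unknown Lipschitz domains, and are
constant in each of them.
\end{enumerate}
Then $f=\tilde f$ a.e., and $c=\tilde c$ a.e.\ on $\supp f$. In cases
\textup{(ii)} and \textup{(iii)} the components coincide and $c=\tilde c$
a.e.\ in $\Omega$. Furthermore,
\begin{enumerate}
\item[(iv)] a sufficiently long finite observation is enough if both waves
eventually vanish near $\partial\Omega$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:B}
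Let $\Omega$ be a box. Among admissible configurations with
\[
(f,h,c,\sigma)=\bigl(f_0(x_2),h_0(x_1),c_0(x_1),\sigma_0(x_1)\bigr)
\quad\text{in }\Omega,
\]
the observation determines all four functions.
\end{theorem}

\subsection{Earlier work and the origin of the ideas}

Stefanov and Uhlmann recovered the speed when the source is known \cite{SU1},
and showed that the linearized joint problem is unstable \cite{SU2}. Liu and
Uhlmann \cite{LU} used low frequencies to obtain the integrals of $f/c^2$
against harmonic functions. This determines the quotient when it is independent
of one variable. Low-frequency methods were developed further in
\cite{KM,KU,KL}. More recently, Moradifam \cite{M} treated sources tied to the
speed by a known law, and Jiang, Liu, Ni and Zhang \cite{JLNZ} recovered the
quotient in oblique and polygonal cylinders. To our knowledge, the only earlier
proofs of Theorems~\ref{thm:A} and~\ref{thm:B} are those in \cite{CJLLT}.

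For Theorem~\ref{thm:A} we keep the plan of \cite{CJLLT}, which is to combine
$f/c^2$ with the value of $f/(1+c)$ found by rescaling at an interface. The
topological part of the identification of supports, the test with harmonic
exponentials and the argument for (iv) also come from there; see in particular
\cite[Subsection~5.2]{CJLLT}. Analyticity of a longitudinal transform is used
for a purpose similar to ours in \cite{JLNZ}. For Theorem~\ref{thm:B}, the
relations \eqref{eq:top} and the idea of looking at an edge are in
\cite[Section~6]{CJLLT}. Edges were exploited earlier in source problems, for
example in \cite{B}.

Our tools are classical. Exponentially weighted energy estimates go back to
Combes and Thomas \cite{CT} and Agmon \cite{A}. Treating a finite record by a
Laplace transform with a large real parameter is the basis of Ikehata's
time-domain enclosure method \cite{I}. The reduction to a Neumann problem in
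Subsection~\ref{sub:impedance} is a familiar device for interior transmission
problems with proportional coefficients.

\subsection{The simplified method}

There are two main changes.

\begin{enumerate}
\item \textbf{The interface value is read from the exterior field.}
In \cite[Section~4]{CJLLT}, the value $f/(1+c)$ is a limit of traces on the
interface. That limit is proved by maximum principles, $W^{2,p}$ estimates,
compactness and barriers, and it is extended to $L^2$ sources by kernel bounds
and mollification. But the same number is the amplitude of the rescaled field
on an open set \emph{outside} the interface, so $L^2$ convergence suffices. One
weighted coercivity inequality gives this convergence (Lemma~\ref{lem:blow}).
It covers $L^2$ sources, Lipschitz interfaces and edges together, and cases
(i)--(iii) then have a common proof.

\item \textbf{The medium is described by its speed and impedance.}
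In \cite[Section~6 and Appendix~A]{CJLLT}, the coefficient $\sigma$ is found
first, from the singular exponent of an antisymmetrized field at an edge. The
other unknowns are then separated with complex geometric optics solutions at
zero frequency. We find the speed $c\sqrt\sigma$ first, by comparing two faces.
After that only \emph{one number} is unknown. It is fixed by the fact that the
boundary value near an edge is strictly smaller than on a flat face
(Lemma~\ref{lem:edge}). Singular exponents and low frequencies are not needed.
\end{enumerate}

Besides basic Sobolev space, Fourier and spectral theory, the proof of
Theorem~\ref{thm:A} uses the Lax--Milgram lemma, the differentiation theorems
of Lebesgue and Rademacher, and the analyticity of solutions of
$\e^2\Delta W=W$. The proof of Theorem~\ref{thm:B} also uses the strong maximum
principle, once. No result of \cite{CJLLT} is assumed.

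\subsection{Organization of the paper}

Section~\ref{sec:main} contains the precise statements, and
Section~\ref{sec:forward} the energy estimates. Theorem~\ref{thm:A} is proved
in Section~\ref{sec:tat}, and Theorem~\ref{thm:B} in Section~\ref{sec:box}.

\section{Statement of main results}\label{sec:main}

\subsection{Joint recovery in TAT/PAT}

In this subsection $h=\tilde h=0$ and $\sigma=\tilde\sigma=1$. The sources may
be complex-valued.

\begin{admissible}\label{ad:sep}
Two configurations form a \emph{separated pair} if the following hold.
\begin{enumerate}
\item[(a)] There are compactly supported $q,\tilde q\in L^2(\R^2)$ and
$\phi\in L^2(\R)$ with
\[
f/c^2=q(x')\phi(x_3),\qquad \tilde f/\tilde c^2=\tilde q(x')\phi(x_3).
\]
\item[(b)] There are $p,\tilde p\in L^2(\R^2)$ and $\psi\in C([a,b])$, extended
by zero, with
\[
f=p(x')\psi(x_3),\qquad\tilde f=\tilde p(x')\psi(x_3),\qquad\psi(b)\ne0.
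\]
Both $c$ and $\tilde c$ equal $1$ for $x_3>b$, and their restrictions to
$\R^2\times(a,b)$ have continuous extensions to $\R^2\times(a,b]$.
\end{enumerate}
\end{admissible}

\begin{admissible}\label{ad:piece}
A configuration is \emph{piecewise} if
\[
(f,c-1)=\sum_{i=1}^N(f_i,c_i-1)\chi_{\Omega_i},\qquad
f_i,c_i\in C(\overline{\Omega_i}),
\]
where the $\Omega_i\Subset\Omega$ are connected Lipschitz domains with disjoint
closures, $\Omega\setminus\overline D$ is connected for $D=\bigcup_i\Omega_i$,
and $f_i\ne0$ on a dense subset of $\Omega_i$ and on a dense subset of
$\partial\Omega_i$. It has \emph{cylindrical type} if each $\Omega_i$ is a
product $\omega_i\times I_i$ with $I_i$ an interval, and $f_i,c_i$ depend only
on $x'$. It has \emph{constant type} if all $f_i,c_i$ are constants.
\end{admissible}

\begin{theorem}\label{thm:tat}
Let two TAT/PAT configurations have the same observation.
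\begin{enumerate}
\item Under Admissibility condition~\ref{ad:sep}\textup{(a)} alone,
$f/c^2=\tilde f/\tilde c^2$ a.e. For a separated pair, $f=\tilde f$ a.e., and
$c=\tilde c$ a.e.\ on $\supp f$.
\item If both are piecewise of the same type, then they have the same
components, and $(f,c)=(\tilde f,\tilde c)$ a.e.
\end{enumerate}
If $u$ and $\tilde u$ vanish for $t>T_0$ in a fixed neighbourhood of
$\partial\Omega$, it is enough that the observations agree on
$\partial\Omega\times(0,T)$ for one $T>T_0$.
\end{theorem}

\begin{remark}
The hypotheses of \cite[Theorems~2.1--2.4]{CJLLT} imply ours. In the separated
case, restrict $q,\tilde q,\phi$ to the reference cube used there, and reflect
$x_3$ if the distinguished end plane is $x_3=a$. In the cylindrical case it is
assumed there that $\supp f_i=\overline{\Omega_i}$ and that $f_i>0$ on
$\partial\omega_i\times I_i$, which gives both density conditions. In the
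constant case it is assumed that $f_i\neq0$. The extinction condition in
\cite[Theorem~2.8]{CJLLT} supplies $T_0$. We do not need the conditions imposed
there on the Laplace moments of $\phi$, the nonsmoothness of $\partial\omega_i$
or the jumps of $c$.
\end{remark}

\subsection{Simultaneous recovery for the general hyperbolic equation}

\begin{admissible}\label{ad:box}
The domain is $\Omega=\prod_{j=1}^3(a_j,b_j)$, and in $\Omega$
\[
(f,h,c,\sigma)=\bigl(f_0(x_2),h_0(x_1),c_0(x_1),\sigma_0(x_1)\bigr).
\]
The profiles are real-valued, with $f_0\in C^2([a_2,b_2])$,
$h_0\in L^\infty(a_1,b_1)$, $c_0,\sigma_0\in W^{2,\infty}(a_1,b_1)$ and
$f_0'(b_2)\ne0$.
\end{admissible}

\begin{theorem}\label{thm:box}
If two configurations satisfy Admissibility condition~\ref{ad:box} and their
observations agree on $\partial\Omega\times(0,T)$ for some $T>0$, then
$(f,h,c,\sigma)=(\tilde f,\tilde h,\tilde c,\tilde\sigma)$ a.e.
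\end{theorem}

\begin{remark}
This contains \cite[Theorem~2.5]{CJLLT}. That theorem also assumes
$f_0'(b_2)\ne0$. In addition it requires $T=\infty$, $f_0,h_0\in H^3$,
$\sigma_0\in W^{4,\infty}$, and that $f$, $h$, $1-c$ and $1-\sigma$ all have
support $\overline\Omega$.
\end{remark}

\section{Mathematical setting and the forward problem}\label{sec:forward}

We write
\[
\rho=c^{-2},\qquad v=c\sqrt\sigma,\qquad Z=\frac{\sqrt\sigma}{c},\qquad
\kappa=\frac{Z}{1+Z}.
\]
Here $v$ is the propagation speed and $Z$ is the impedance. Thus $\sigma=Zv$
and $\rho=Z/v$. In TAT/PAT, $\kappa=1/(1+c)$. We fix $\Lambda\ge1$ such that
$\rho,\sigma,\tilde\rho,\tilde\sigma$ take values in $[\Lambda^{-1},\Lambda]$.
Then so does $v=\sqrt{\sigma/\rho}$.

\subsection{Weak solutions and the Laplace transform}\label{sub:forward}

Let $A\ge0$ be the self-adjoint operator in $L^2(\R^3;\rho\dd x)$ associated
with the form $\int\sigma|\nabla w|^2$ on $H^1(\R^3)$. The weak solution of
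\eqref{eq:wave} is $u=\partial_tS$, where
\[
S(t)=\frac{\sin(t\sqrt A)}{\sqrt A}f+\frac{1-\cos(t\sqrt A)}{A}h .
\]
By the spectral theorem, $S$ is continuous in $H^1(\R^3)$ and
$\|S(t)\|_{H^1}\le C(1+t^2)$. As in \cite{CJLLT}, the observation is the
distributional time derivative of $S|_{\partial\Omega}$. Since $S(0)=0$, two
observations agree for $0<t<T$ exactly when $S(t)=\tilde S(t)$ on
$\partial\Omega$ for those $t$.

For $\e>0$ set
\[
U_\e=\e^{-2}\int_0^\infty e^{-t/\e}S(t)\dd t=(1+\e^2A)^{-1}(f+\e h),
\qquad W_\e=U_\e-\tilde U_\e .
\]
Then $U_\e\in H^1(\R^3)$ and
\begin{equation}\label{eq:U}
-\e^2\nabla\cdot(\sigma\nabla U_\e)+\rho U_\e=\rho(f+\e h).
\end{equation}
Testing with $\overline{U_\e}$ gives
\begin{equation}\label{eq:energy}
\|U_\e\|_{L^2}+\e\|\nabla U_\e\|_{L^2}\le C\|f+\e h\|_{L^2}
\qquad\text{for all }\e>0.
\end{equation}

\begin{lemma}\label{lem:ext}
Let the observations agree on $\partial\Omega\times(0,T)$. If $T=\infty$, then
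$W_\e=0$ outside $\overline\Omega$ for every $\e>0$. If $T<\infty$, then
$\|W_\e\|_{H^1(\R^3\setminus\overline\Omega)}=O(e^{-T/(2\e)})$ as $\e\to0$.
\end{lemma}

\begin{proof}
Outside $\overline\Omega$ we have $\e^2\Delta W_\e=W_\e$. Hence $W_\e$
minimizes $\int_{\R^3\setminus\overline\Omega}(\e^2|\nabla w|^2+|w|^2)$ among
$H^1$ functions with the same trace on $\partial\Omega$. One such function is
$\e^{-2}\int_T^\infty e^{-t/\e}(S-\tilde S)\dd t$. It is zero if $T=\infty$,
and otherwise its $H^1$ norm is $O(\e^{-1}e^{-T/\e})$.
\end{proof}

\subsection{Rescaling at a point}

Put $\delta=\Lambda^{-2}$, $\mu(y)=e^{-\delta|y|}$ and
$\|w\|_\mu^2=\int_{\R^3}\mu|w|^2$. Let $X$ be the Hilbert space of
$w\in H^1_{\rm loc}(\R^3)$ with
$\|w\|_X^2=\|w\|_\mu^2+\|\nabla w\|_\mu^2<\infty$. It contains $H^1(\R^3)$ and
all bounded Lipschitz functions. Since $|\nabla\mu|=\delta\mu$, for real $w$
and any $\sigma,\rho\in[\Lambda^{-1},\Lambda]$ we have the pointwise inequality
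\begin{equation}\label{eq:coercive}
\sigma\nabla w\cdot\nabla(\mu w)+\rho\mu w^2
\ge\frac{\mu}{\Lambda}\bigl(|\nabla w|^2+w^2-|w||\nabla w|\bigr)
\ge\frac{\mu}{2\Lambda}\bigl(|\nabla w|^2+w^2\bigr).
\end{equation}

\begin{definition}\label{def:tangent}
Let $\cC\subset\R^3$ be an open cone with vertex $0$. A configuration has
\emph{tangent cone $\cC$ at $x_*$}, with values $(f_*,c_*,\sigma_*)$, if in
$L^2_{\rm loc}(\R^3)$, as $\e\to0$,
\[
(f,c,\sigma)(x_*+\e y)\longrightarrow(f_\cC,c_\cC,\sigma_\cC)(y):=
\begin{cases}
(f_*,c_*,\sigma_*),&y\in\cC,\\
(0,1,1),&y\notin\cC.
\end{cases}
\]
We put $\rho_\cC=c_\cC^{-2}$, and form $v_*,Z_*,\kappa_*$ from the constants
$c_*,\sigma_*$.
\end{definition}

\begin{lemma}\label{lem:blow}
Suppose that a configuration with bounded $h$ has tangent cone $\cC$ at $x_*$.
Then, as $\e\to0$, the functions $U_\e(x_*+\e y)$ converge in $X$ to the unique
solution $V\in X$ of
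\begin{equation}\label{eq:V}
-\nabla\cdot(\sigma_\cC\nabla V)+\rho_\cC V=\rho_\cC f_\cC .
\end{equation}
If $\cC=\{y\cdot n>0\}$ with $|n|=1$, then $V=f_*H(y\cdot n)$, where
\begin{equation}\label{eq:H}
H(s)=
\begin{cases}
\kappa_*e^s,&s\le0,\\
1-(1-\kappa_*)e^{-s/v_*},&s\ge0.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
By linearity we may take $f,h$ real. Compactly supported $H^1$ functions are
dense in $X$ and are preserved by multiplication by $\mu^{\pm1}$. For $V\in X$,
equation \eqref{eq:V} is therefore equivalent to
\begin{equation}\label{eq:weak}
\int_{\R^3}\sigma_\cC\nabla V\cdot\nabla(\mu w)+\rho_\cC(V-f_\cC)\mu w=0
\qquad\text{for all }w\in X.
\end{equation}
By \eqref{eq:coercive} and the Lax--Milgram lemma, there is exactly one
solution.

Let $V_\e,\sigma_\e,\rho_\e,f_\e$ denote $U_\e,\sigma,\rho,f$ evaluated at
$x_*+\e y$. By \eqref{eq:U}, the function $V_\e\in X$ satisfies
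\eqref{eq:weak} with $\sigma_\e$, $\rho_\e$ and $f_\e+\e h(x_*+\e y)$ in place
of $\sigma_\cC$, $\rho_\cC$ and $f_\cC$. Subtract the two identities, take
$w=V_\e-V$, and apply \eqref{eq:coercive} with the coefficients
$\sigma_\e,\rho_\e$. This gives
\[
\|V_\e-V\|_X\le C\Bigl(\e+\|f_\e-f_\cC\|_\mu
+\|(\rho_\e-\rho_\cC)(V-f_\cC)\|_\mu
+\|(\sigma_\e-\sigma_\cC)\nabla V\|_\mu\Bigr).
\]
The coefficients are uniformly bounded and converge locally in measure, so the
last two terms tend to zero by dominated convergence. Next, the function
$\theta(r)=\int_{|y|<1}|f(x_*+ry)-f_\cC(y)|^2\dd y$ tends to zero as $r\to0$
and is at most $C(1+r^{-3})$. Hence it is bounded. Since $f_\cC$ is invariant
under dilations,
\[
\|f_\e-f_\cC\|_\mu^2=\delta\int_0^\infty e^{-\delta R}R^3\,\theta(\e R)\dd R
\longrightarrow0 .
\]

For a half-space, $f_*H(y\cdot n)$ is bounded and Lipschitz, and it solves
\eqref{eq:V} on each side of the interface. The fluxes match because
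$\sigma_*H'(0+)=Z_*(1-\kappa_*)=\kappa_*=H'(0-)$. By uniqueness it equals $V$.
\end{proof}

\begin{corollary}\label{cor:point}
Let two TAT/PAT configurations have the same tangent cone $\{y\cdot n>0\}$ at
$x_*$, with $|n|=1$. Suppose that $W_\e=0$ in the ball $B(x_*-\e n,\e/2)$ for
all small $\e$. Then
\begin{equation}\label{eq:point}
\frac{f_*}{1+c_*}=\frac{\tilde f_*}{1+\tilde c_*}.
\end{equation}
If also $\rho f=\tilde\rho\tilde f$ a.e., then $f_*=\tilde f_*$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:blow} gives
$\kappa_*f_*e^{y\cdot n}=\tilde\kappa_*\tilde f_*e^{y\cdot n}$ in $B(-n,1/2)$,
which is \eqref{eq:point}. If $\rho f=\tilde\rho\tilde f$, the limits in
Definition~\ref{def:tangent} give $f_*/c_*^2=\tilde f_*/\tilde c_*^2=:F$. Then
\eqref{eq:point} reads $Fc_*^2/(1+c_*)=F\tilde c_*^2/(1+\tilde c_*)$. As
$c^2/(1+c)$ is strictly increasing for $c>0$, either $F=0$ or
$c_*=\tilde c_*$. In both cases $f_*=\tilde f_*$.
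\end{proof}

\section{Joint recovery in TAT/PAT}\label{sec:tat}

We prove Theorem~\ref{thm:tat}, treating all classes together. If both waves
vanish near $\partial\Omega$ for $t>T_0$, the traces of $S$ and $\tilde S$ are
constant for $t\ge T_0$. Their equality up to a time $T>T_0$ then implies
equality for all times. So we may assume that the full observations agree.

\subsection{Step 1: Where the fields agree}

In any open set where $f=\tilde f=0$ and $c=\tilde c=1$, the function $W_\e$
solves $\e^2\Delta W_\e=W_\e$ and is real analytic. If the set is connected and
unbounded, Lemma~\ref{lem:ext} shows that $W_\e$ vanishes in it. Thus, for a
separated pair, $W_\e=0$ in $\{x_3>b\}$. For piecewise configurations, $W_\e=0$
in the unbounded component $G$ of $\R^3\setminus\overline{D\cup\tilde D}$.

We show that $D=\tilde D$ in the piecewise case. Call $x_*\in\partial\Omega_i$
\emph{regular} if a local Lipschitz graph describing $\partial\Omega_i$ is
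differentiable there. Regular points are dense in $\partial D$ by Rademacher's
theorem. At such a point, with inner normal $n$, the rescaled graphs converge
locally uniformly to the tangent plane. Hence $(f,c)$ has tangent cone
$\{y\cdot n>0\}$ with values $f_i(x_*),c_i(x_*)$, and $B(x_*-\e n,\e/2)$ misses
$\overline D$ for small $\e$.

The set $\R^3\setminus\overline{\tilde D}$ is connected, since each of its
components meets the connected set $\Omega\setminus\overline{\tilde D}$.
Suppose that it is larger than $G$. It then contains a point of $\partial G$,
and this point lies on some $\partial\Omega_i$. Choose a small graph
neighbourhood $O$ of the point, disjoint from $\overline{\tilde D}$, such that
$O\setminus\overline D$ is connected. The set $O\setminus\overline D$ meets
$G$, so it lies in $G$. The set where $f_i\neq0$ is open and dense in
$\partial\Omega_i$, so $O$ contains a regular point $x_*$ with
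$f_i(x_*)\neq0$. Corollary~\ref{cor:point} applies there with $\tilde f_*=0$
and $\tilde c_*=1$. It gives $f_i(x_*)=0$, a contradiction.

Therefore $G=\R^3\setminus\overline{\tilde D}$, and by symmetry
$G=\R^3\setminus\overline D$. Each of $D,\tilde D$ is the interior of its
closure, so $D=\tilde D$. After relabelling, $\Omega_i=\tilde\Omega_i$ for all
$i$, and $W_\e=0$ outside $\overline D$.

\subsection{Step 2: Recovery of the quotient}

Let $K=\overline\Omega$ under Admissibility condition~\ref{ad:sep}(a). In the
piecewise case let $K$ be any one of the sets $\overline{\Omega_i}$. Choose
$\zeta\in C_c^\infty(\R^3)$ equal to $1$ near $K$ and, in the piecewise case,
equal to $0$ near the other sets $\overline{\Omega_j}$. If $\varphi$ is
harmonic in $\R^3$, then $W_\e\Delta(\zeta\varphi)=0$. Testing the difference
of the two equations \eqref{eq:U} with $\zeta\varphi$ therefore gives
\[
\int_K(\rho f-\tilde\rho\tilde f)\varphi
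=\int_{\R^3}(\rho U_\e-\tilde\rho\tilde U_\e)\zeta\varphi .
\]
By \eqref{eq:energy} and Sobolev's inequality, $U_\e$ and $\tilde U_\e$ are
$O(\e^{-1})$ in $L^6(\R^3)$. Letting $\e\to\infty$, we see that the left side
is zero.

For the constant type, $\varphi=1$ gives $\rho f=\tilde\rho\tilde f$ a.e.\ in
$K$. In the other cases $(\rho f-\tilde\rho\tilde f)\chi_K=g(x')\phi(x_3)$ with
compactly supported $L^2$ factors, where $\phi=\chi_{I_i}$ for the cylindrical
type. Taking $\varphi=e^{-\mathrm i\xi\cdot x'+|\xi|x_3}$, we obtain
\[
\widehat g(\xi)\int_\R\phi(s)e^{|\xi|s}\dd s=0,\qquad\xi\in\R^2 .
\]
Unless $\phi=0$, the entire function $z\mapsto\int\phi(s)e^{zs}\dd s$ has
isolated zeros, so $\widehat g=0$ a.e. In either event $g\phi=0$. Thus, in all
cases,
\begin{equation}\label{eq:quot}
\rho f=\tilde\rho\tilde f\quad\text{a.e.\ in }\R^3 .
\end{equation}

\subsection{Step 3: Recovery of \texorpdfstring{$f$ and $c$}{f and c}}

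Consider first a separated pair. By Lebesgue's theorem, for almost every
$x'\in\R^2$ we have $p(x'+\e y')\to p(x')$ in $L^2_{\rm loc}(\R^2)$, and
likewise for $\tilde p$. At $x_*=(x',b)$ both configurations then have tangent
cone $\{y_3<0\}$, with $f_*=p(x')\psi(b)$ and
$\tilde f_*=\tilde p(x')\psi(b)$. By Step~1 and \eqref{eq:quot},
Corollary~\ref{cor:point} gives $p(x')=\tilde p(x')$. Hence $f=\tilde f$ a.e.

In the piecewise case the same corollary gives $f_i=\tilde f_i$ at every
regular point of $\partial\Omega_i$. For the constant type, one such point
determines $f_i$. For the cylindrical type, the open top face consists of
regular points and determines $f_i$. Again $f=\tilde f$.

Now \eqref{eq:quot} becomes $(\rho-\tilde\rho)f=0$. Let $O$ be the strip
$\R^2\times(a,b)$ in the separated case and $D$ in the piecewise case. Both
speeds are continuous in $O$, so $\{x\in O:c(x)\ne\tilde c(x)\}$ is open. Since
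$f=0$ a.e.\ in this set, the set is disjoint from $\supp f$. As
$(\supp f)\setminus O$ is null, $c=\tilde c$ a.e.\ on $\supp f$. In the
piecewise case $\supp f=\overline D$, and $c=\tilde c=1$ elsewhere. This proves
Theorem~\ref{thm:tat}, and with it Theorem~\ref{thm:A}. \qed

\begin{remark}
If $u$ solves $c^{-2}\partial_tu=\Delta u$ with $u|_{t=0}=f$, then
$\e^{-2}\int_0^\infty e^{-t/\e^2}u\dd t$ is the same function
$U_\e=(1+\e^2A)^{-1}f$. Steps 1--3 use the observations only through the
equality $U_\e=\tilde U_\e$ on $\partial\Omega$, so they also prove the
parabolic result \cite[Theorem~2.9]{CJLLT}. We do not treat the Schr\"odinger
result of that paper, which is not part of Theorems~\ref{thm:A}
and~\ref{thm:B}.
\end{remark}

\section{Simultaneous recovery for the general hyperbolic equation}
\label{sec:box}

We prove Theorem~\ref{thm:box}. Throughout this section $\e\to0$. Values of the
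sources and coefficients on $\partial\Omega$ are taken from inside, and
$v,Z,\kappa$ denote the interior profiles, which are functions of
$x_1\in[a_1,b_1]$.

\subsection{Step 1: Two faces determine the speed}

\begin{lemma}\label{lem:face}
Let $\Gamma$ be the open face of $\Omega$ in the plane $x_j=b_j$, where $j=2$
or $j=3$, and put $s=b_j-x_j$. For every $\eta\in C_c^\infty(\Gamma)$,
\begin{equation}\label{eq:face}
\int_\Gamma U_\e\eta=\int_\Gamma\kappa f\eta
+\e\int_\Gamma\kappa\,(h+v\,\partial_sf)\,\eta+O(\e^{3/2}).
\end{equation}
\end{lemma}

\begin{proof}
Use coordinates $(z,s)$ with $z\in\Gamma$. The variable $x_1$ is tangential, so
$c,\sigma,h$ do not depend on $s$ in $\Omega$. Let $\zeta(s)$ be a smooth
cutoff, equal to $1$ near $0$ and supported in $|s|<b_j-a_j$. Define
\[
\Psi(z,s)=\frac{\eta(z)\zeta(s)}{1+Z}
\begin{cases}
e^{s/\e},&s\le0,\\
e^{-s/(\e v)},&s\ge0.
\end{cases}
\]
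This function is continuous and is $W^{2,\infty}$ on each side of $\Gamma$.
Since $\sigma/v=Z$, it satisfies
$\partial_s\Psi|_{s=0-}-\sigma\partial_s\Psi|_{s=0+}=\eta/\e$. Test
\eqref{eq:U} with $\Psi$ and integrate by parts on each side:
\begin{equation}\label{eq:green}
\e\int_\Gamma U_\e\eta+\int_{\R^3}RU_\e=\int_\Omega\rho(f+\e h)\Psi ,
\end{equation}
where $R=-\e^2\nabla\cdot(\sigma\nabla\Psi)+\rho\Psi$ for $s\ne0$.

In $R$, the term with two $s$-derivatives on the exponential cancels
$\rho\Psi$. Derivatives in $z$ produce only bounded factors and powers of
$s/\e$. The terms containing $\zeta'$ or $\zeta''$ are supported away from
$s=0$ and are exponentially small. Hence $|R|\le C\e^2e^{-|s|/(C\e)}$, so
$\|R\|_{L^2}=O(\e^{5/2})$. By \eqref{eq:energy}, the second term in
\eqref{eq:green} is $O(\e^{5/2})$. Finally, Taylor's formula in $s$ and
$\rho v=Z$ show that the right side of \eqref{eq:green} is
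$\e\int_\Gamma\kappa(f+\e h+\e v\,\partial_sf)\eta+O(\e^3)$.
\end{proof}

By Lemma~\ref{lem:ext} and the trace theorem, $\int_\Gamma W_\e\eta$ is
exponentially small. The coefficients of $1$ and $\e$ in \eqref{eq:face} are
therefore the same for both configurations, for every $\eta$. On the face
$x_3=b_3$ we have $\partial_sf=0$, so
\begin{equation}\label{eq:top}
\kappa(x_1)f_0(x_2)=\tilde\kappa(x_1)\tilde f_0(x_2),
\qquad \kappa h_0=\tilde\kappa\tilde h_0\quad\text{a.e.}
\end{equation}
By continuity, the first identity holds on all of $[a_1,b_1]\times[a_2,b_2]$.
On the face $x_2=b_2$, the coefficient of $\e$ and the second identity in
\eqref{eq:top} give
\[
v\,\kappa f_0'(b_2)=\tilde v\,\tilde\kappa\tilde f_0'(b_2).
\]
Differentiating the first identity in \eqref{eq:top} at $x_2=b_2$ gives
$\kappa f_0'(b_2)=\tilde\kappa\tilde f_0'(b_2)\ne0$. Consequently
\begin{equation}\label{eq:speed}
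v=\tilde v\quad\text{on }[a_1,b_1].
\end{equation}
By \eqref{eq:top}, the ratio $\kappa/\tilde\kappa$ is constant. It remains to
show that this constant is $1$.

\subsection{Step 2: An edge lowers the boundary value}

We use the strong maximum principle \cite[Theorem~8.19]{GT} in the following
form. Let $\sigma,\rho$ be measurable with values in $[\Lambda^{-1},\Lambda]$.
If $P\in H^1_{\rm loc}(\R^3)$ is nonnegative and
$-\nabla\cdot(\sigma\nabla P)+\rho P\ge0$ weakly, then either $P=0$ or $P$ has
a positive essential infimum on every ball.

\begin{lemma}\label{lem:edge}
Let $\cC=\{y_1>0,\ y_2>0\}$, and let $E\in X$ solve \eqref{eq:V} with $f_*=1$.
Then $E<\kappa_*$ a.e.\ on $\partial\cC$.
\end{lemma}

\begin{proof}
With $H$ as in \eqref{eq:H}, put $M(y)=H(\min\{y_1,y_2\})$. Then $M\in X$, and
$M=\kappa_*$ on $\partial\cC$. In the region $y_1<y_2$ we have $M=H(y_1)$, and
$\cC$ coincides there with $\{y_1>0\}$. So $M$ satisfies the equation for $E$
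in that region, and by symmetry also in the region $y_2<y_1$.

Let $P=M-E$. Integration by parts in the two regions gives, for
$\varphi\in C_c^\infty(\R^3)$,
\[
\int_{\R^3}\sigma_\cC\nabla P\cdot\nabla\varphi+\rho_\cC P\varphi
=\sqrt2\int_{\{y_1=y_2\}}\sigma_\cC H'(y_1)\,\varphi ,
\]
with surface measure on the right. Since $H'>0$, the function $P$ is a weak
supersolution and is not zero. By density we may test the supersolution
inequality with $\mu P^-$, where $P^-=\max\{-P,0\}\in X$. Then
\eqref{eq:coercive} gives $P^-=0$. By the strong maximum principle, $P$ is
bounded below by a positive constant on every ball. Its trace $\kappa_*-E$ on
$\partial\cC$ is therefore positive.
\end{proof}

\subsection{Step 3: Recovery of the impedance and the sources}
\label{sub:impedance}

Since $f_0'(b_2)\ne0$, there is $r\in(a_2,b_2)$ with $f_0(r)\ne0$. At the edge
point $x_*=(b_1,r,b_3)$ both configurations have the same right-angled wedge
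$\cC$ as tangent cone, and $\Omega\subset x_*+\cC$. After a rotation of the
variable $y$, this is the wedge of Lemma~\ref{lem:edge}. By \eqref{eq:top} and
\eqref{eq:speed}, the values at $x_*$ satisfy
\[
v_*=\tilde v_*,\qquad m:=\kappa_*f_*=\tilde\kappa_*\tilde f_*,\qquad f_*\ne0 .
\]
Let $V=f_*E$ and $\tilde V$ be the limits given by Lemma~\ref{lem:blow}. By
Lemma~\ref{lem:ext}, $W_\e(x_*+\e y)\to0$ in $L^2(\R^3\setminus\cC)$. Hence
$V=\tilde V$ outside $\cC$, and the two traces on $\partial\cC$ agree.

Take
\[
w=Z_*(V-f_*)-\tilde Z_*(\tilde V-\tilde f_*)\in X
\]
in \eqref{eq:weak} for both configurations, and subtract. The integrals outside
$\cC$ cancel. Inside $\cC$ we use $\sigma=Zv$, $\rho=Z/v$ and
$v_*=\tilde v_*$, and obtain
\[
\int_\cC v_*\nabla w\cdot\nabla(\mu w)+v_*^{-1}\mu w^2=0 .
\]
By \eqref{eq:coercive}, $w=0$ in $\cC$. Since $Z_*f_*=(1+Z_*)m$ and
$\tilde Z_*\tilde f_*=(1+\tilde Z_*)m$, taking the trace of $w$ on
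$\partial\cC$ gives
\[
0=(Z_*-\tilde Z_*)(V-m)=(Z_*-\tilde Z_*)\,f_*\,(E-\kappa_*).
\]
Lemma~\ref{lem:edge} now yields $Z_*=\tilde Z_*$, that is,
$\kappa(b_1)=\tilde\kappa(b_1)$.

Setting $x_1=b_1$ in the first identity of \eqref{eq:top} gives
$f_0=\tilde f_0$. Setting $x_2=r$ then gives $\kappa=\tilde\kappa$ on
$[a_1,b_1]$, and the second identity gives $h_0=\tilde h_0$ a.e. Thus
$Z=\tilde Z$ and $v=\tilde v$. Since $\sigma=Zv$ and $c^2=v/Z$, the
coefficients agree as well. This proves Theorem~\ref{thm:box}, and with it
Theorem~\ref{thm:B}. \qed

\end{document}
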